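\documentclass{amsart}
\usepackage{amssymb,amsmath}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\T{{\mathbb T}}
\def\conv{\operatorname{conv}}
\def\vol{\operatorname{Vol}}
\def\re{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Orthogonal exponentials, slices and convex polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A ball carries no infinite family of mutually orthogonal exponentials, whereas every simple rational polytope carries one. We decide whether every convex polytope does. The answer is yes for all rational polytopes, and no in general: in each dimension $d\ge 2$, a dense set of polytopes carries at most $\binom d2+1$ mutually orthogonal exponentials. For every convex polygon we show that the largest growth rate of an orthogonal family is quadratic, linear or sublinear, and we characterize the three cases by multiple tilings and by sums of lengths of parallel slices. For quadrilaterals we determine exactly when an infinite family exists.
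\end{abstract}

\maketitle

\section{Introduction}

By a \emph{polytope} we mean a convex polytope in $\R^d$ with nonempty interior. It is \emph{rational} if its vertices lie in $\Q^d$. We write $e(t)=\exp(2\pi i t)$, and we denote the Fourier transform of a polytope $P$ by
\[
F(\zeta)=F_P(\zeta)=\int_P e(\zeta\cdot x)\,dx .
\]
A set $\Lambda\subset\R^d$ is an \emph{orthogonal set} of $P$ if the functions $e(\lambda\cdot x)$, $\lambda\in\Lambda$, are mutually orthogonal in $L^2(P)$. This means that $F(\lambda-\mu)=0$ for all distinct $\lambda,\mu\in\Lambda$. Since $F$ has no zeros near the origin, the distances between points of $\Lambda$ are bounded below. Hence
\[
N_\Lambda(R):=\#\{\lambda\in\Lambda : |\lambda|\le R\}=O(R^d).
\]
An invertible affine map of $P$ changes its orthogonal sets by an invertible linear map.

The study of orthogonal sets goes back to Fuglede \cite{Fug74}, who conjectured that a domain has an orthogonal \emph{basis} of exponentials if and only if it tiles by translations. For convex bodies this was proved by Lev and Matolcsi \cite{LM}, after work of Kolountzakis \cite{Kol}, Iosevich, Katz and Tao \cite{IKT}, and Greenfeld and Lev \cite{GL}. When there is no basis, one asks how large an orthogonal set can be. Fuglede \cite{Fug01} showed that the orthogonal sets of a ball are finite if $d\ge2$. Iosevich and Rudnev \cite{IR} showed the same for smooth symmetric convex bodies with nonvanishing curvature when $d\not\equiv1\pmod 4$. The known results for polytopes point the other way: Salman \cite{Sal} constructed infinite orthogonal sets for all simple rational polytopes, and for certain non-simple polytopes.

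This leaves the question of whether every polytope has an infinite orthogonal set, and of how fast such a set can grow. Two geometric properties produce infinite orthogonal sets.

\begin{defn}
A nonzero vector $\zeta\in\R^d$ is a \emph{slicing vector} of $P$ if
\begin{equation}\label{slice}
\sum_{j\in\Z}\vol_{d-1}\bigl(\{x\in P:\zeta\cdot x=y+j\}\bigr)=|\zeta|\vol_d(P)
\end{equation}
for almost every $y\in\R$. We call $P$ a \emph{lattice multi-tile} if its translates by some lattice $L$ of rank $d$ cover almost all points the same number of times.
\end{defn}

Taking Fourier coefficients, one sees that $\zeta$ is a slicing vector if and only if $\Z\zeta$ is an orthogonal set. In the same way, $P$ multi-tiles with $L$ if and only if the dual lattice of $L$ is an orthogonal set.

The existence question has the following answer.

\begin{thm}\label{mainAll}
Let $d\ge2$.
\begin{enumerate}
\item[(i)] Every rational polytope in $\R^d$ has a slicing vector, and hence an infinite orthogonal set.
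\item[(ii)] Every convex body in $\R^d$ is a Hausdorff limit of polytopes all of whose orthogonal sets have at most $\binom d2+1$ elements.
\end{enumerate}
\end{thm}

Part (i) is the easy half. It is a Fourier form of a known slicing identity: for a lattice polytope and a primitive integer vector $\zeta$ orthogonal to none of its edges, \eqref{slice} with $y=0$ is the case $k=1$ of a theorem of Liu \cite[Theorem 1.5]{Liu}. As in that paper, we reduce to simplices by a triangulation without new vertices. We know of no earlier example of a convex polytope without an infinite orthogonal set.

In the plane, the two properties above are the only causes of linear or faster growth.

\begin{thm}\label{mainPoly}
Let $P$ be a convex polygon.
\begin{enumerate}
\item[(i)] If $P$ is a lattice multi-tile, then it has an orthogonal set with $N_\Lambda(R)\asymp R^2$. Otherwise every orthogonal set satisfies $N_\Lambda(R)=O(R)$.
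\item[(ii)] If $P$ has a slicing vector, then it has an orthogonal set with $N_\Lambda(R)\asymp R$. Otherwise every orthogonal set lies on an algebraic curve, meets each line in a finite set, and satisfies $N_\Lambda(R)=o(R)$.
\end{enumerate}
\end{thm}

Both conditions can be read off from the vertices. Bolle \cite{Bol} characterized the convex polygons that are lattice multi-tiles, and Proposition \ref{line} characterizes those with a slicing vector. For quadrilaterals we obtain a complete classification.

\begin{thm}\label{mainQuad}
Let $P$ be a convex quadrilateral whose diagonals cut each other in the ratios $a:(1-a)$ and $b:(1-b)$. The following are equivalent.
\begin{enumerate}
\item[(i)] $P$ has an orthogonal set with three elements.
\item[(ii)] $P$ has an infinite orthogonal set.
\item[(iii)] $P$ has a slicing vector.
\item[(iv)] Either $\frac{a(1-a)}{b(1-b)}$ is the square of a rational number, or there are integers $x,y$ such that $ax-by$ is an integer different from $0$, $x$, $-y$ and $x-y$.
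\end{enumerate}
\end{thm}

In particular, almost every convex quadrilateral carries no three mutually orthogonal exponentials. For polygons with five or more sides and no slicing vector, we prove only the bound $o(R)$. We do not know whether their orthogonal sets are always finite.

Section \ref{examples} illustrates the theorems, and Section \ref{prelim} collects the formulas that we need. The main tool in the plane is that the Fourier transform of a convex polygon defines, in each generic direction, a Hermitian form with exactly two positive squares. We apply this to orthogonal sets on curves in Section \ref{curves}, and to Zariski dense orthogonal sets in Section \ref{dense}. Sections \ref{pfPoly}, \ref{pfQuad} and \ref{pfAll} contain the proofs of Theorems \ref{mainPoly}, \ref{mainQuad} and \ref{mainAll}.

\section{Examples}\label{examples}

\begin{ex}[Example of Theorem \ref{mainAll}]
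The octahedron $|x_1|+|x_2|+|x_3|\le1$ is not simple. The vector $\zeta=(1,2,3)$ takes distinct integer values on its vertices. The proof in Section \ref{pfAll} shows that $\Z\zeta$ is an orthogonal set.
\end{ex}

\begin{ex}[Examples of Theorem \ref{mainPoly}]
A centrally symmetric hexagon tiles with a lattice, so it admits quadratic growth. A trapezoid that is not a parallelogram has a slicing vector by Theorem \ref{mainQuad}. It is not a lattice multi-tile, because it is not centrally symmetric \cite{Bol}. Its largest growth rate is therefore linear.

The regular pentagon has no slicing vector. Indeed, it has no parallel edges, so condition (A) of Proposition \ref{line} would have to hold. A class in that condition cannot be a single vertex. So there is one class, or there are two classes of sizes $2$ and $3$. In either case, some edge $u$ and the diagonal parallel to it each have both endpoints in one class. Then $\zeta\cdot u$ and $\frac{1+\sqrt5}2\,\zeta\cdot u$ are integers. This forces $\zeta\cdot u=0$, which (A) excludes. Thus every orthogonal set of the regular pentagon has $N_\Lambda(R)=o(R)$.
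\end{ex}

\begin{ex}[Example of Theorem \ref{mainQuad}]
Let $a=1/\sqrt2$ and $b=1/\sqrt3$. The numbers $1,a,b$ are linearly independent over $\Q$, and we have $a(1-a)=a-\frac12$ and $b(1-b)=b-\frac13$. So (iv) fails, and
\[
\conv\{(a,0),\,(0,b),\,(a-1,0),\,(0,b-1)\}
\]
carries no three mutually orthogonal exponentials.
\end{ex}

\section{Preliminaries}\label{prelim}

\subsection{On simplices}
Let $\Delta=\{\beta\in\R_{\ge0}^{d+1}:\sum\beta_i=1\}$, with the uniform measure of total mass $1/d!$. We write $e[t_0,\dots,t_d]$ for the divided difference of $e(t)$. The Hermite--Genocchi formula (see \cite{dB}) states that for any $p_0,\dots,p_d\in\R^d$,
\begin{equation}\label{HG}
\int_\Delta e\Bigl(\zeta\cdot\sum_{j=0}^d\beta_jp_j\Bigr)\,d\beta=(2\pi i)^{-d}\,e[\zeta\cdot p_0,\dots,\zeta\cdot p_d].
\end{equation}
If the $p_j$ are the vertices of a simplex $S$, then $F_S(\zeta)$ is $d!\vol_d(S)$ times this quantity.

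\subsection{On polygons}
Let $P$ be a convex polygon with vertices $v_1,\dots,v_n$ in counterclockwise order, with indices taken modulo $n$. For $\zeta=(\zeta_1,\zeta_2)$ we put $\zeta^\perp=(-\zeta_2,\zeta_1)$ and
\[
u_j=v_{j+1}-v_j,\qquad t_j=\zeta\cdot u_j,\qquad G_j=e(\zeta\cdot v_j),\qquad c_j=-\frac{\det(u_{j-1},u_j)}{t_{j-1}t_j}.
\]
We display the argument $\zeta$ only when it is needed. We call $\zeta$ \emph{regular} if all $t_j$ are nonzero. Whenever $t_{j-1}t_j\ne0$, we have
\begin{equation}\label{parts}
\frac{u_{j-1}}{t_{j-1}}-\frac{u_j}{t_j}=c_j\,\zeta^\perp .
\end{equation}
The next lemma is classical.

\begin{lem}\label{formula}
For every $\zeta\ne0$,
\begin{equation}\label{edge}
2\pi i\,F(\zeta)\,\zeta^\perp=\sum_{t_j=0}G_j\,u_j+\frac1{2\pi i}\sum_{t_j\ne0}(G_{j+1}-G_j)\frac{u_j}{t_j}.
\end{equation}
If $\zeta$ is regular, then
\begin{equation}\label{vertex}
-4\pi^2F(\zeta)=\sum_{j=1}^nc_jG_j\qquad\text{and}\qquad\sum_{j=1}^nc_j=0 .
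\end{equation}
In this case two of the $c_j$ are positive and all the others are negative.
\end{lem}

\begin{proof}
Both sides of \eqref{edge} equal the vector $\oint_{\partial P}e(\zeta\cdot x)\,dx$, the left side by Green's theorem. Summation by parts and \eqref{parts} give \eqref{vertex}. Finally, $\det(u_{j-1},u_j)>0$, and $t_{j-1}t_j<0$ exactly when $v_j$ maximizes or minimizes $\zeta\cdot x$ on $P$.
\end{proof}

\subsection{On Hermitian forms}
Let $\T$ be the unit circle in $\C$.

\begin{lem}\label{iso}
Let $b_1,\dots,b_n$ be real numbers with sum $0$, of which $b_p$ and $b_q$ are positive and the others negative. Let $\mathcal U\subset\T^n$ satisfy $\sum_jb_jU_j\overline{U'_j}=0$ for all $U,U'\in\mathcal U$. Put $\rho(U)=U_q/U_p$.
\begin{enumerate}
\item[(i)] If $U,U'\in\mathcal U$ and $\rho(U)=\rho(U')$, then $U$ and $U'$ are proportional.
\item[(ii)] Suppose that $\rho$ takes at least three values on $\mathcal U$. Then for each $j$, one of $U_j/U_p$ and $U_j/U_q$ is constant on $\mathcal U$. Moreover, $\sum_{j\in C}b_j=0$, where $C$ is the set of $j$ for which $U_j/U_p$ is constant.
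\end{enumerate}
\end{lem}

\begin{proof}
The form $\sum b_j|z_j|^2$ vanishes on the complex span of $\mathcal U$, and it is negative definite on $\{z_p=z_q=0\}$. So the map $z\mapsto(z_p,z_q)$ is injective on this span. Hence there are constants $\alpha_j,\beta_j$ with $U_j=\alpha_jU_p+\beta_jU_q$ for all $U\in\mathcal U$. This proves (i).

Since $|\alpha_j+\beta_j\rho|=1$, the function $\re(\overline{\alpha_j}\beta_j\rho)$ is constant on $\mathcal U$. A line meets $\T$ in at most two points, so under the hypothesis of (ii) we get $\alpha_j\beta_j=0$. This is the first claim of (ii). The relation between $U$ and $U'$ now reads
\[
\Bigl(\sum_{j\in C}b_j\Bigr)\bigl(U_p\overline{U'_p}-U_q\overline{U'_q}\bigr)=0 ,
\]
and we choose $U,U'$ with $\rho(U)\ne\rho(U')$.
\end{proof}

\section{Orthogonal sets on curves}\label{curves}

In this section and the next, $P$ is a convex polygon.

\subsection{Lines}

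\begin{prop}\label{line}
The following are equivalent.
\begin{enumerate}
\item[(i)] $P$ has a slicing vector.
\item[(ii)] $P$ has an infinite orthogonal set contained in a line.
\item[(iii)] Some $\zeta\ne0$ satisfies one of the following conditions.
\begin{enumerate}
\item[(A)] The vector $\zeta$ is regular, and the vertices split into at most two classes, in each of which the $\zeta\cdot v_j$ are congruent modulo $1$ and the $c_j(\zeta)$ have sum $0$.
\item[(B)] The vector $\zeta$ is orthogonal to two edges of equal length, and all the $\zeta\cdot v_j$ are congruent modulo $1$.
\end{enumerate}
\end{enumerate}
\end{prop}

\begin{proof}
Each of (A) and (B) passes to nonzero integer multiples of $\zeta$, and implies $F(\zeta)=0$ by Lemma \ref{formula}. So (iii) implies (i), and (i) clearly implies (ii).

Assume (ii). After a translation, the set is $\{s\omega:s\in S\}$ with $\omega\ne0$ and $S\subset\R$ unbounded.

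Suppose first that $\omega$ is regular. The $c_j$ are homogeneous of degree $-2$, so Lemma \ref{iso} applies to $b_j=c_j(\omega)$ and the vectors $U(s)=(e(s\omega\cdot v_j))_j$, $s\in S$. If $\rho(U(s))=\rho(U(s'))$ for some $s\ne s'$, then $(s-s')\omega$ satisfies (A) with one class. Otherwise Lemma \ref{iso}(ii) shows that every nonzero difference $(s-s')\omega$ satisfies (A) with two classes.

Now suppose that $\omega$ is not regular. Fix $s'\in S$ and let $|s|\to\infty$ in $S$. By \eqref{edge},
\[
\sum_{\omega\cdot u_j=0}e\bigl((s-s')\,\omega\cdot v_j\bigr)\,u_j\longrightarrow0 .
\]
The sum must therefore have two terms, say $j=p$ and $j=q$, and $u_q=-u_p$. It also follows that $e(s\omega\cdot(v_q-v_p))$ tends to $e(s'\omega\cdot(v_q-v_p))$. So the latter number is the same for all $s'\in S$.

Take $\zeta=(s-s')\omega$ for any two distinct $s,s'\in S$. Then $G_p=G_{p+1}=G_q=G_{q+1}$, and the first sum in \eqref{edge} vanishes. In the second sum we replace each $G_j$ by $G_j-G_p$ and sum by parts. By \eqref{parts} we obtain
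\[
\sum_{j\notin\{p,\,p+1,\,q,\,q+1\}}c_j\,(G_j/G_p-1)=0 .
\]
All the $c_j$ here are negative. Taking real parts gives $G_j=G_p$ for all $j$, so (B) holds.
\end{proof}

\subsection{Algebraic curves}
An \emph{algebraic curve} is the zero set in $\R^2$ of a nonzero real polynomial. We pass from curves to lines by taking limits of translates, a device that is standard for spectra (see \cite{GL}).

\begin{prop}\label{curve}
Let $\Lambda$ be an orthogonal set contained in an algebraic curve. Then $N_\Lambda(R)=O(R)$. If $P$ has no slicing vector, then $N_\Lambda(R)=o(R)$.
\end{prop}

\begin{proof}
By Puiseux's theorem, the curve is the union of a bounded set and finitely many branches. Each branch is the graph, over one of the four coordinate half-axes, of a smooth function $f$ on an interval $[x_0,\infty)$ whose derivative has a finite limit at infinity. We may assume that $\Lambda$ lies on one branch. Since $f'$ is bounded, the abscissas $0<x_1<x_2<\cdots$ of the points $\lambda_1,\lambda_2,\dots$ of $\Lambda$ differ by at least some $\varepsilon>0$. This gives the first claim.

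Suppose that $N_\Lambda(R)\ne o(R)$. Then there is $\delta>0$ such that $x_N\le N/\delta$ for infinitely many $N$. Fix $k$, and take such an $N$ so large that $N>4k+4$ and $x_a\ge k$ for all $a\ge N/2$. For $1\le j\le k$ we have
\[
\sum_{a\le N-j}(x_{a+j}-x_a)\le jx_N\le jN/\delta .
\]
Hence at most $N/2^{j+2}$ of these indices $a$ have $x_{a+j}-x_a>L_j$, where $L_j=j2^{j+2}/\delta$. Altogether fewer than $N/4$ indices are excluded. So there is $a=a(k)$ with $N/2\le a\le N-k$ and $x_{a+j}-x_a\le L_j$ for all $j\le k$.

The bounds $L_j$ do not depend on $k$. Along a diagonal subsequence, $\lambda_{a(k)+j}-\lambda_{a(k)}$ therefore converges to a point $\mu_j$ for every $j$. The abscissas of the $\mu_j$ differ by at least $\varepsilon$, and the $\mu_j$ form an orthogonal set because $F$ is continuous. They lie on the line through the origin with slope $\lim f'$. By Proposition \ref{line}, $P$ has a slicing vector.
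\end{proof}

\section{Zariski dense orthogonal sets}\label{dense}

For a set $\Lambda\subset\R^2$, let $Y(\Lambda)$ be the real Zariski closure of
\[
\bigl\{\bigl(\lambda,\,e(\lambda\cdot v_1),\dots,e(\lambda\cdot v_n)\bigr):\lambda\in\Lambda\bigr\}
\]
in $\R^2\times\T^n\subset\R^{2+2n}$. We write its points as $(\xi,U)$. Throughout this section, $\Lambda$ is an orthogonal set that lies on no algebraic curve, and $Y=Y(\Lambda)$ is irreducible. Our aim is the following statement.

\begin{prop}\label{denseProp}
Under these assumptions, $P$ has a slicing vector. Moreover, either $N_\Lambda(R)=O(R)$ or $P$ is a lattice multi-tile.
\end{prop}

\subsection{Splitting the vertices}
The set $\Lambda$ need not contain three collinear points. However, $Y$ contains arcs over line segments, and we can apply Lemma \ref{iso} to them.

\begin{lem}\label{split}
There is a set $C\subset\{1,\dots,n\}$ with the following properties.
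\begin{enumerate}
\item[(i)] The rational function $\sum_{j\in C}c_j(\zeta)$ is identically zero.
\item[(ii)] For each $\zeta\in\Lambda-\Lambda$, the map $j\mapsto G_j(\zeta)$ is constant on $C$ and constant on the complement of $C$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\zeta=\xi-\xi'$. The expression $t_1\cdots t_n\sum_jc_j(\zeta)U_j\overline{U'_j}$ is a polynomial in the real coordinates of $(\xi,U)$ and $(\xi',U')$. When both points come from $\Lambda$, it equals $-4\pi^2t_1\cdots t_nF(\zeta)$, which is zero also when the points coincide. It therefore vanishes on $Y\times Y$. Thus any two points of $Y$ satisfy
\begin{equation}\label{onY}
\sum_jc_j(\xi-\xi')\,U_j\overline{U'_j}=0\qquad\text{if $\xi-\xi'$ is regular.}
\end{equation}

The nonsingular points of $Y$ form an analytic manifold of dimension $\dim Y$, and every nonempty open subset of this manifold is Zariski dense in $Y$ \cite[Sections 2.8 and 3.3]{BCR}. The projection to $\R^2$ has rank $2$ at some nonsingular point. Otherwise, by Sard's theorem, the image of the manifold would be a semialgebraic set of measure zero. It would lie on an algebraic curve, and so would $\Lambda$. We can therefore choose a connected analytic manifold $M\subset Y$ that is Zariski dense in $Y$ and on which the projection is a submersion.

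Fix a connected component $\Sigma$ of the set of regular vectors, and let $c_p,c_q$ be the two coefficients that are positive on $\Sigma$. For each $j$, consider the real analytic one-forms
\[
\theta_j=d\arg(U_j/U_p),\qquad\theta'_j=d\arg(U_j/U_q)
\]
on $M$. Let $\tau$ be a tangent vector of $M$ whose projection $\omega$ lies in $\Sigma$. As the projection is a submersion, $\tau$ is the velocity at $s=0$ of an arc in $M$ whose projection is $s\mapsto\xi+s\omega$. By \eqref{onY}, Lemma \ref{iso} applies to the vectors $U$ along this arc, with $b_j=c_j(\omega)$. On the arc, $\rho$ either is constant or takes infinitely many values. In both cases one of $U_j/U_p$ and $U_j/U_q$ is constant there. Hence $\theta_j(\tau)\theta'_j(\tau)=0$.

These vectors $\tau$ fill a nonempty open subset of each tangent space. So at each point of $M$, one of $\theta_j$ and $\theta'_j$ is zero. By analyticity, one of them vanishes on all of $M$. Consequently one of $U_j/U_p$ and $U_j/U_q$ is constant on $M$, and hence on $Y$. Let $C$ be the set of $j$ for which $U_j/U_p$ is constant on $Y$. Then (ii) holds.

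If $q\in C$, then $C=\{1,\dots,n\}$, and (i) is part of \eqref{vertex}. If $q\notin C$, then \eqref{onY} becomes
\[
\Bigl(\sum_{j\in C}c_j(\xi-\xi')\Bigr)\bigl(U_p\overline{U'_p}-U_q\overline{U'_q}\bigr)=0 .
\]
Fix $(\xi',U')$. The second factor is nonzero on a nonempty open subset of $M$. So the first factor vanishes for a nonempty open set of $\xi$, which gives (i).
\end{proof}

\subsection{Construction of a lattice}

\begin{proof}[Proof of Proposition \ref{denseProp}]
We refer to $C$ and its complement as the classes. Let
\[
\Gamma=\{\zeta\in\R^2:\zeta\cdot(v_i-v_j)\in\Z\text{ whenever $i$ and $j$ are in the same class}\}.
\]
This group contains $\Lambda-\Lambda$. By Lemma \ref{split}(i) and \eqref{vertex}, $F$ vanishes at all regular points of $\Gamma$, so these points are slicing vectors. Such points exist, because $\Lambda$ is not contained in finitely many lines. This proves the first claim.

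For the second claim we may assume that $P$ is not a parallelogram. Let $\chi$ be the indicator function of $C$, and put $\epsilon_j=\chi(j+1)-\chi(j)$. By \eqref{parts}, Lemma \ref{split}(i) says that $\sum_j\epsilon_ju_j/t_j$ is identically zero. The function $u/(\zeta\cdot u)$ depends only on the line $\R u$, and different lines give different poles. Therefore
\begin{equation}\label{cancel}
\sum_{u_j\parallel u}\epsilon_j=0\qquad\text{for every edge direction $u$.}
\end{equation}
In particular, an edge that joins the two classes is parallel to another such edge.

We claim that the differences $v_i-v_j$ within classes span $\R^2$. If not, each class has at most two elements. Then both classes are nonempty, and \eqref{cancel} rules out a triangle. So $P$ is a quadrilateral, and the classes are the endpoints of two parallel edges. By \eqref{cancel} the other two edges are parallel as well, contrary to our assumption. Hence $\Gamma$ is discrete. It has rank $2$, because $\Lambda$ is not contained in a line.

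Let $\gamma\in\Gamma\setminus\{0\}$ be orthogonal to an edge direction $u$. We have $G_{j+1}(\gamma)-G_j(\gamma)=\epsilon_jg$ with $g$ independent of $j$. By \eqref{cancel}, the second sum in \eqref{edge} vanishes. So $F(\gamma)=0$ if and only if there are two edges $u_i=-u_j$ parallel to $u$ and $G_i(\gamma)=G_j(\gamma)$. This condition passes from $\gamma$ to its nonzero integer multiples.

Suppose now that $N_\Lambda(R)\ne O(R)$. Let $u$ be an edge direction that is orthogonal to some nonzero point of $\Gamma$, and let $\gamma_u$ generate the group of points of $\Gamma$ orthogonal to $u$. The points of norm at most $R$ in a coset of $\Gamma$ lie on $O(R)$ lines parallel to $\gamma_u$. So some such line contains two points of $\Lambda$, and $F(k_u\gamma_u)=0$ for some integer $k_u\ge1$. Let $K$ be the product of the $k_u$. Then $F$ vanishes at every nonzero point of the lattice $K\Gamma$, regular or not. Thus $P$ is a lattice multi-tile.
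\end{proof}

\section{Proof of Theorem \ref{mainPoly}}\label{pfPoly}

The two existence statements are given by the dual lattice and by the multiples of a slicing vector.

Let $\Lambda$ be any orthogonal set, and let $Y_1,\dots,Y_s$ be the irreducible components of $Y(\Lambda)$. Let $\Lambda_i$ consist of the points of $\Lambda$ whose images lie in $Y_i$. Then $\Lambda=\bigcup_i\Lambda_i$ and $Y(\Lambda_i)=Y_i$. Each $\Lambda_i$ either lies on an algebraic curve or satisfies the assumptions of Section \ref{dense}.

If $P$ is not a lattice multi-tile, then Propositions \ref{curve} and \ref{denseProp} give $N_{\Lambda_i}(R)=O(R)$ for all $i$. This proves (i).

If $P$ has no slicing vector, then by Proposition \ref{denseProp} every $\Lambda_i$ lies on an algebraic curve, and hence so does $\Lambda$. Propositions \ref{line} and \ref{curve} give the rest of (ii). \qed

\section{Proof of Theorem \ref{mainQuad}}\label{pfQuad}

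Put $a'=1-a$ and $b'=1-b$. After an affine map, the vertices are
\[
v_1=(a,0),\quad v_2=(0,b),\quad v_3=(-a',0),\quad v_4=(0,-b').
\]
We have $u_1\parallel u_3$ if and only if $a=b$, and $u_2\parallel u_4$ if and only if $a=b'$. So $P$ has two parallel edges if and only if $aa'=bb'$.

For $\zeta=(x,y)$, put $k=ax-by$. Then
\begin{equation}\label{ts}
t_1=-k,\qquad t_2=k-x,\qquad t_3=x-y-k,\qquad t_4=k+y .
\end{equation}
The determinants $\det(u_{j-1},u_j)$ for $j=1,2,3,4$ are $a,b,a',b'$. With $T=t_1t_2t_3t_4$, this gives
\begin{equation}\label{cs}
c_1c_3=\frac{aa'}T,\qquad c_2c_4=\frac{bb'}T,\qquad c_1+c_3=-(c_2+c_4)=\frac{aa'x^2-bb'y^2}T .
\end{equation}

\begin{lem}\label{chord}
If $F(x,y)=0$, then $aa'\,|e(x)-1|^2=bb'\,|e(y)-1|^2$.
\end{lem}

\begin{proof}
For regular $\zeta$, let $A=c_1G_1+c_3G_3$ and $B=c_2G_2+c_4G_4$, so that $A+B=-4\pi^2F$. We have
\[
|A|^2=(c_1+c_3)^2-c_1c_3\,|e(x)-1|^2,\qquad|B|^2=(c_2+c_4)^2-c_2c_4\,|e(y)-1|^2 .
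\]
By \eqref{cs},
\[
aa'|e(x)-1|^2-bb'|e(y)-1|^2=T\bigl(|B|^2-|A|^2\bigr)=-4\pi^2\re\bigl(F\cdot\overline{T(B-A)}\bigr).
\]
The function $T(B-A)$ extends continuously to $\R^2$. So the outer terms agree for all $\zeta$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainQuad}]
Clearly (iii) implies (ii), and (ii) implies (i).

Suppose first that $aa'=bb'$, so that (iv) holds. Say $u_1\parallel u_3$; the other case is symmetric. The edges $u_2$ and $u_4$ are either independent or opposite. Hence there is a regular $\zeta$ with $t_2,t_4\in\Z$. At its nonzero integer multiples we have $G_2=G_3$, $G_4=G_1$ and $u_1/t_1=u_3/t_3$. By \eqref{edge}, $\zeta$ is a slicing vector. So all four statements hold in this case.

From now on let $aa'\ne bb'$. We determine the zeros $\zeta=(x,y)\in\Z^2\setminus\{0\}$ of $F$. At such points $G_1=G_3=e(ax)$ and $G_2=G_4=e(by)$. If $\zeta$ is not regular, then $k\in\Z$ by \eqref{ts}, so all $G_j$ are equal. Since exactly one $t_j$ vanishes, \eqref{edge} shows that $F(\zeta)\ne0$. If $\zeta$ is regular, then
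\[
-4\pi^2F(\zeta)=\frac{aa'x^2-bb'y^2}T\,\bigl(e(ax)-e(by)\bigr).
\]
A nonzero solution of $(ax)(a'x)=(by)(b'y)$ is automatically regular. Indeed, for such a solution $t_1=0$ is equivalent to $t_3=0$, and $t_2=0$ is equivalent to $t_4=0$, while $P$ has no parallel edges. Thus $F(\zeta)=0$ if and only if
\[
aa'x^2=bb'y^2\qquad\text{or}\qquad ax-by\in\Z\setminus\{0,\,x,\,-y,\,x-y\}.
\]
Both conditions pass to nonzero integer multiples. Hence (iv) holds if and only if $F$ has a zero in $\Z^2$, and every such zero is a slicing vector. In particular, (iv) implies (iii).

Finally, let $(x_j,y_j)$, $j=1,2,3$, be an orthogonal set. By Lemma \ref{chord}, the three points $\sqrt{aa'}\,e(x_j)$ have the same mutual distances as the three points $\sqrt{bb'}\,e(y_j)$. Congruent triangles have equal circumradii, and $aa'\ne bb'$. So one of the distances is zero. The corresponding difference $(x_i-x_j,\,y_i-y_j)$ is then a zero of $F$ in $\Z^2$. Therefore (i) implies (iv).
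\end{proof}

\section{Proof of Theorem \ref{mainAll}}\label{pfAll}

\begin{proof}[Proof of part {\rm(i)}]
Choose $\zeta$ taking distinct integer values on the vertices of $P$, and triangulate $P$ without new vertices. Let $k$ be a nonzero integer. For each simplex, the divided difference in \eqref{HG} at $k\zeta$ has $d+1$ distinct nodes, at all of which $e(t)=1$. It is therefore zero. Summing over the simplices gives $F(k\zeta)=0$.
\end{proof}

For part (ii) we erect low pyramids on the facets of a simplicial polytope, and compare the number of equations with the number of unknowns. The next lemma controls the points where transversality fails.

\begin{lem}\label{nonconst}
Let $\pm\zeta_1,\dots,\pm\zeta_M$ be $2M$ distinct vectors in $\R^d$, let $\alpha\in\C^M\setminus\{0\}$, and put $g(x)=\re\sum_k\alpha_ke(\zeta_k\cdot x)$. Let $\Phi$ be a $(d-1)$-simplex, and let $B$ be an open ball disjoint from its affine hull. Then
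\[
\psi(w)=\int_{\conv(\Phi,w)}g(x)\,dx
\]
is a nonconstant analytic function of $w\in B$.
\end{lem}

\begin{proof}
Let $p_1,\dots,p_d$ be the vertices of $\Phi$. On $B$ we have $\psi=hJ$, where $h$ is a nonzero affine function vanishing on $\Phi$ and
\[
J(w)=\int_\Delta g(\beta_0w+\beta_1p_1+\dots+\beta_dp_d)\,d\beta .
\]
The function $hJ$ is analytic on $\R^d$ and vanishes on $\Phi$. If it were constant on $B$, then $J$ would be identically zero.

Choose $z$ such that the $2M$ numbers $\pm\zeta_k\cdot z$ are distinct, and hence nonzero. For fixed nodes $s_1,\dots,s_d$, possibly repeated, we have
\[
e[t,s_1,\dots,s_d]=\frac{e(t)-H(t)}{(t-s_1)\cdots(t-s_d)}
\]
with a polynomial $H$. By \eqref{HG}, $J(\tau z)$ is thus a linear combination of $1$ and the functions $e(\pm\tau\,\zeta_k\cdot z)$, with coefficients rational in $\tau$. The coefficient of $e(\tau\,\zeta_k\cdot z)$ is nonzero when $\alpha_k\ne0$. Exponentials with distinct frequencies are linearly independent over the rational functions, so $J$ is not identically zero.
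\end{proof}

We use the standard fact that a real analytic set is a countable union of analytic submanifolds. If the set is a proper analytic subset of a ball in $\R^d$, these have dimension at most $d-1$.

\begin{proof}[Proof of part {\rm(ii)}]
Put $N=\binom d2+2$. Approximate the given body by a simplicial polytope $Q$ with facets $\Phi_1,\dots,\Phi_m$, where
\[
m>(N-1)(N+d).
\]
For each $i$, choose a small open ball $B_i$ strictly beyond $\Phi_i$ and close to its barycenter. If the balls are small and close enough, then for every $w=(w_1,\dots,w_m)$ in $B=B_1\times\dots\times B_m$, the non-overlapping union
\[
P_w=Q\cup\bigcup_{i=1}^m\conv(\Phi_i,w_i)
\]
is a convex polytope close to $Q$. We show that for almost every $w\in B$, it has no orthogonal set with $N$ elements.

\emph{Counting equations and unknowns.} Consider tuples $(\lambda_1,\dots,\lambda_N)$ of distinct points with $\lambda_1=0$. The \emph{pattern} of a tuple is the list of all equations $\lambda_i-\lambda_j=\lambda_{i'}-\lambda_{j'}$ that it satisfies. There are finitely many patterns, so we may fix one. Let $L\subset\R^N$ be the space of scalar solutions of these equations with first coordinate $0$, and let $r=\dim L$. The tuples with the given pattern form an open subset $\Omega$ of $L^d$, so $\dim\Omega=dr$. Let $\pm\zeta_1,\dots,\pm\zeta_M$ be the distinct nonzero differences of the tuple, viewed as linear functions on $\Omega$. We claim that
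\begin{equation}\label{count}
dr<2M\qquad\text{and}\qquad dr+2M<m .
\end{equation}

The second inequality follows from $r\le N-1$ and $2M\le N(N-1)$. For the first, note that $M\ge N-1$, as one sees by ordering the points by a generic linear function. If $r<d$, this gives $2M\ge d(d-1)+2>dr$. If $r\ge d$, choose $r$ coordinates that are independent on $L$, and add the first coordinate. The $r(r+1)$ differences of these coordinates are distinct linear functions on $L$. By the definition of the pattern, the corresponding vectors $\lambda_i-\lambda_j$ are distinct. Hence $2M\ge r(r+1)>dr$.

Now consider the analytic map
\[
\Psi:B\times\Omega\to\C^M,\qquad\Psi(w,\lambda)=\bigl(F_{P_w}(\zeta_1),\dots,F_{P_w}(\zeta_M)\bigr).
\]
We must show that $\Psi^{-1}(0)$ projects to a set of measure zero in $B$, which has dimension $dm$.

\emph{Transversal zeros.} The zeros at which the partial differential $d_w\Psi$ maps onto $\C^M$ form a manifold of dimension $dm+dr-2M$, or the empty set. This dimension is less than $dm$ by \eqref{count}. So their projection has measure zero.

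\emph{Other zeros.} At any other zero, there is $\alpha\in\C^M\setminus\{0\}$ such that $\re\sum_k\alpha_k\Psi_k$ has vanishing gradient in $w$. Let
\[
Z\subset B\times\Omega\times(\C^M\setminus\{0\})
\]
be the analytic set of all triples $(w,\lambda,\alpha)$ at which this gradient vanishes. For fixed $(\lambda,\alpha)$, and with $g$ as in Lemma \ref{nonconst}, we have
\[
\re\sum_k\alpha_k\Psi_k=\int_Qg+\sum_{i=1}^m\int_{\conv(\Phi_i,w_i)}g .
\]
By that lemma, the fiber of $Z$ over $(\lambda,\alpha)$ is a product of proper analytic subsets of the balls $B_i$. Its dimension is therefore at most $(d-1)m$.

Take any analytic submanifold contained in $Z$, and apply the constant rank theorem at a point where its projection to $(\lambda,\alpha)$ has maximal rank. This shows that its dimension is at most $(d-1)m+dr+2M$, which is less than $dm$ by \eqref{count}. Hence $Z$ also projects to a set of measure zero in $B$, and the proof is complete.
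\end{proof}

\begin{thebibliography}{99}

\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real algebraic geometry}, Springer, Berlin, 1998.

\bibitem{Bol} U. Bolle, \emph{On multiple tiles in $E^2$}, Intuitive Geometry (Szeged, 1991), Colloq. Math. Soc. J\'anos Bolyai 63, North-Holland, Amsterdam, 1994, 39--43.

\bibitem{dB} C. de Boor, \emph{Divided differences}, Surv. Approx. Theory \textbf{1} (2005), 46--69.

\bibitem{Fug74} B. Fuglede, \emph{Commuting self-adjoint partial differential operators and a group theoretic problem}, J. Funct. Anal. \textbf{16} (1974), 101--121.

\bibitem{Fug01} B. Fuglede, \emph{Orthogonal exponentials on the ball}, Expo. Math. \textbf{19} (2001), 267--272.

\bibitem{GL} R. Greenfeld and N. Lev, \emph{Fuglede's spectral set conjecture for convex polytopes}, Anal. PDE \textbf{10} (2017), 1497--1538.

\bibitem{IKT} A. Iosevich, N. Katz and T. Tao, \emph{The Fuglede spectral conjecture holds for convex planar domains}, Math. Res. Lett. \textbf{10} (2003), 559--569.

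\bibitem{IR} A. Iosevich and M. Rudnev, \emph{A combinatorial approach to orthogonal exponentials}, Int. Math. Res. Not. (2003), no. 50, 2671--2685.

\bibitem{Kol} M. N. Kolountzakis, \emph{Non-symmetric convex domains have no basis of exponentials}, Illinois J. Math. \textbf{44} (2000), 542--550.

\bibitem{LM} N. Lev and M. Matolcsi, \emph{The Fuglede conjecture for convex domains is true in all dimensions}, Acta Math. \textbf{228} (2022), 385--420.

\bibitem{Liu} F. Liu, \emph{Higher integrality conditions, volumes and Ehrhart polynomials}, Adv. Math. \textbf{226} (2011), 3467--3494.

\bibitem{Sal} Y. Salman, \emph{Constructing infinite sets of orthogonal exponentials for convex polytopes}, arXiv:1909.08422.

\end{thebibliography}

\end{document}
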